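# Effective Iitaka fibrations for log canonical pairs polarized by a nef and log big divisor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hashizume proved that the Iitaka fibration of $K_X+\Delta+M$ is effective when $(X,\Delta)$ is dlt and $M$ is nef and log big, and left the log canonical case open. We treat all lc pairs, allowing real coefficients, and also generalized lc pairs with an ample polarization. Up to a uniform factor, the only obstruction is the Cartier index at the generic point of a single lc centre. The Iitaka volume has a uniform lower bound that does not involve this index. Combined with the index theorem for slc Calabi–Yau pairs, this gives Hashizume's theorem for all lc pairs.

## 1. Introduction

We work over $\mathbb C$. A *stratum* of a (generalized) lc pair on $X$ is $X$ itself or an lc centre. A nef divisor is *log big* if it is big on every stratum. A linear system *defines the Iitaka fibration* if it is nonempty and its map is birational to the Iitaka fibration.

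### Previous results

Let $(X,\Delta)$ be a projective **dlt** pair of dimension $d$ with coefficients in a rational DCC set $\Phi$. Let $M$ be nef and log big, with $pM$ Cartier and $K_X+\Delta+M$ pseudo-effective. Hashizume [Has, Theorem 1.2] proved that $|\lfloor m(K_X+\Delta+M)\rfloor|$ defines the Iitaka fibration for every multiple $m$ of an integer depending only on $d,p,\Phi$. He remarked that it is not clear whether dlt can be replaced by lc. The case where $K_X+\Delta+M$ is big is due to Birkar–Zhang [BZ], and klt pairs with big boundary were treated by Hacon–Xu [HX].

Birkar [Bir21a] and Bie [Bie] proved the DCC, hence lower bounds, for Iitaka volumes when the general fibres carry a polarization of controlled volume. For non-klt generalized pairs, Bie also assumes that the fibres have bounded index.

Recent preprints of OpenAI prove the effective Iitaka conjecture for smooth varieties [O1], its log version for fourfolds with coefficients in a finite rational set [O2], and the index conjecture for slc Calabi–Yau pairs [O3]. These statements have no nef part $M$. To my knowledge, Hashizume's theorem has remained the best result on the polarized problem.

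### New results

**Theorem A.** *Fix positive integers $d,p$ and a DCC set $\Phi\subset[0,1]$ of real numbers. There are a positive integer $m_0$ and a real number $c>0$, depending only on $d,p,\Phi$, with the following property.*

*Let $(X,\Delta,\mathbf P)$ be a projective generalized lc pair of dimension $d$, with the coefficients of $\Delta$ in $\Phi$ and $p\mathbf P$ b-Cartier. Let $M$ be a nef and log big $\mathbb Q$-divisor with $pM$ Cartier. Assume that $\mathbf P=0$ or that $M$ is ample. Put $D=K_X+\Delta+\mathbf P_X+M$ and assume $\kappa(X,D)\ge0$.*

*Then there is a stratum $W$, at whose generic point $K_X+\Delta+\mathbf P_X$ has finite Cartier index $r$, such that:*

1. *$|\lfloor mD\rfloor|$ defines the Iitaka fibration for every positive multiple $m$ of $m_0r$.*
2. *If $p\mid m$ and $|\lfloor mD\rfloor|\neq\emptyset$, then $r\mid m$. If moreover $m\ge m_0$, this system defines the Iitaka fibration.*
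3. *Let $(Z,H)$ be the ample model of $D$, and suppose $e=\dim Z>0$. There are a resolution $\mu\colon Z_1\to Z$ and a nef and big Cartier divisor $A$ on $Z_1$ such that $\mu^*H-cA$ is big. In particular, the Iitaka volume $H^e$ is at least $c^e$, whatever the value of $r$.*

For rational $\Delta$, the condition $\kappa(X,D)\ge0$ is equivalent to pseudo-effectivity, because $D$ has a good minimal model (see §6). For dlt pairs with $\mathbf P=0$ we have $r=1$. Thus Theorem A contains Hashizume's theorem. Its proof does not use [O1], [O2] or [O3].

To bound $r$, consider the following statement.

> $\mathrm{Ind}(k)$: for every finite set $I\subset[0,1]\cap\mathbb Q$ there is $n>0$ such that $n(K_E+B_E)\sim0$ for every connected projective slc pair $(E,B_E)$ of dimension at most $k$ with coefficients in $I$ and $K_E+B_E\sim_{\mathbb Q}0$.

It is proved for $k\le3$ in [JL], and for all $k$ in the preprint [O3], which I use as a black box.

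**Corollary B.** *Fix $d,p,\Phi$ as above. There is a positive integer $m_*$, depending only on $d,p,\Phi$, with the following property. Let $(X,\Delta)$ be a projective lc pair of dimension $d$ with coefficients in $\Phi$. Let $M$ be nef and log big, with $pM$ Cartier and $\kappa(X,K_X+\Delta+M)\ge0$. Then $|\lfloor m(K_X+\Delta+M)\rfloor|$ defines the Iitaka fibration for every positive multiple $m$ of $m_*$.*

The corollary uses only $\mathrm{Ind}(\operatorname{codim}W-1)$. So it is independent of [O3] when all lc centres have codimension at most $4$, and it relies on [O3] in general.

### Sharpness

Let $(V,B)$ be a projective lc pair of dimension $d-1\ge1$ with $K_V+B$ torsion of order $r$. Let $X$ be a normal projective cone over $V$, let $\Delta$ be the cone over $B$, and let $M$ be the hyperplane section at infinity. The blow-up of the vertex is a $\mathbb P^1$-bundle $\rho\colon Y\to V$, and $K_X+\Delta+M$ pulls back to $\rho^*(K_V+B)$. Hence $|\lfloor m(K_X+\Delta+M)\rfloor|\ne\emptyset$ exactly when $r\mid m$. So Corollary B in dimension $d$ implies the index conjecture for lc pairs in dimension $d-1$, and an input of this kind cannot be avoided.

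Now take $V$ an elliptic curve, $B=0$ and $\mathbf P=\overline{\rho^*\tau}$, where $\tau$ is a torsion divisor of order $r$. Then $d=2$ and $p=1$, but $r$ is arbitrary. So $r$ cannot be removed from Theorem A for generalized pairs.

### Method

Hashizume bounds the Cartier index of the moduli part of the canonical bundle formula. We do not bound that index. Instead we prove part (3) directly (§§3–4). We then bound the index of the generic fibre by comparing volumes on a cyclic cover (§5).

## 2. Conventions and quoted results

In §§2–6, pairs and their singularities are understood in the generalized sense of [BZ]. A sub-pair may have negative coefficients. A b-divisor is *$p$-nef* if it is b-nef and $p$ times it is b-Cartier. *Uniform* means depending only on $d,p,\Phi$. We abbreviate pseudo-effective to *psef*.

**ACC** [BZ, Theorems 1.5, 1.6]. Consider lc pairs of bounded dimension whose boundary has coefficients in a fixed DCC set, and whose nef part is a combination of nef b-Cartier b-divisors with coefficients in that set. The lc thresholds of effective divisors and nef b-divisors of the same kind satisfy the ACC. If the pair is projective with numerically trivial adjoint divisor, then the coefficients of the boundary and of the numerically nontrivial nef summands lie in a finite set. The latter statement is the *global ACC*.

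**Mori fibre spaces** [BZ, Lemma 4.4]. An lc pair on a smooth projective variety whose adjoint divisor is not psef has an MMP ending with a $\mathbb Q$-factorial Mori fibre space.

**Adjunction** [BZ, Lemma 4.5, Proposition 4.9], [FS, §2]. Every lc pair has a crepant $\mathbb Q$-factorial dlt model. Each stratum $S$ of a dlt pair inherits a dlt pair whose strata are those contained in $S$. Restrictions of $p$-nef b-divisors are $p$-nef, and the boundary coefficients stay in a DCC set. We fix a uniform DCC set $\Psi\subset[0,1]$ containing $\Phi\cup\{0,1\}$ and all coefficients obtained from these by at most $d$ adjunctions.

**Links** [FS, Theorem 1.4]. Consider a projective dlt pair with rational data and $\mathbb Q$-linearly trivial adjoint divisor. Any two minimal lc centres are joined by a chain of minimal lc centres in which consecutive members $S_1,S_2$ are *directly $\mathbb P^1$-linked*. In particular, some stratum containing $S_1$ and $S_2$ is crepant birational to a pair with a $\mathbb P^1$-fibration, on which $S_1,S_2$ become two sections of coefficient one.

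**Canonical bundle formula** [Fil, Theorem 1.4]. Let $g\colon Y\to Z$ be a contraction of normal projective varieties. Let $(Y,\Gamma,\mathbf L)$ be a sub-pair with rational nef part and $K_Y+\Gamma+\mathbf L_Y\sim_{\mathbb R}g^*H$. Assume that over a dense open subset of $Z$ it is crepant birational to an lc pair with effective rational boundary. For a prime divisor $Q$ over $Z$, let $t_Q$ be the lc threshold of the pullback of $Q$ over its generic point. Put
$$\mathbf B=\sum_Q(1-t_Q)Q,\qquad \mathbf N=\overline H-\mathbf K-\mathbf B,$$
where $\mathbf K$ is the canonical b-divisor. We call $\mathbf B$ the *discriminant* and $\mathbf N$ the *moduli part*. Then $\mathbf N$ descends to a nef divisor on a resolution of $Z$.

Real vertical coefficients are harmless here. One can make $\Gamma$ rational by subtracting the pullback of an $\mathbb R$-Cartier divisor, and this does not change $\mathbf N$. See also [JLX, Theorem 2.23].

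**Positivity** [Laz, Theorem 2.2.15, §1.6]. Let $L_1,L_2$ be nef $\mathbb Q$-Cartier divisors on a projective variety of dimension $k$. If $L_1^k>kL_1^{k-1}L_2$, then $L_1-L_2$ is big (Siu). The sequence $L_1^iL_2^{k-i}$ is log-concave (Khovanskii–Teissier).

If $A$ is a nef and big Cartier divisor on a smooth projective $k$-fold, then Kawamata–Viehweg vanishing shows that $K+jA$ has a section for some $1\le j\le k+1$. Hence $K+(k+1)A$ is $\mathbb Q$-linearly equivalent to an effective divisor.

## 3. A uniform pseudo-effectivity lemma

The proof of the first lemma uses the familiar technique of applying the ACC theorems on a Mori fibre space, as in [HMX] and [BZ].

**Lemma 1.** *There is a uniform rational number $\delta\in(0,1)$ with the following property. Let $Y$ be smooth projective of dimension at most $d$. Let $B,E\ge0$ be divisors such that $B$ has coefficients in $\Psi$ and $(Y,B+\delta E)$ is lc. Let $P,M$ be nef with $pP,pM$ Cartier, and put $L=K_Y+B+P+M$.*

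*If $L$ is psef and $L+\varepsilon(E-M)$ is psef for some $\varepsilon>0$, then $L+\delta(E-M)$ is psef.*

*Proof.* Consider pairs of dimension at most $d$ with coefficients in $\Psi$, and $p$-nef b-divisors $\mathbf P,\mathbf M$. The following two sets satisfy the ACC:

- the lc thresholds of $\mathbf M$ with respect to lc pairs $(V,B_V,\mathbf P)$;
- the numbers $t\in(0,1)$ for which some projective lc pair $(V,B_V,\mathbf P+t\mathbf M)$ with $\mathbf M\not\equiv0$ has numerically trivial adjoint divisor.

For the second set, a strictly increasing sequence would form an infinite DCC set, contradicting the global ACC. Choose $\delta$ so that neither set meets $[1-\delta,1)$.

Suppose that $L+\delta(E-M)$ is not psef. It is the adjoint divisor of the lc pair $(Y,B+\delta E,\overline P+(1-\delta)\overline M)$. An MMP for this pair ends with a Mori fibre space $V\to T$. Let $\xi$ be a curve in a fibre, and use the same letters for pushforwards to $V$. Every psef divisor on $V$ has nonnegative degree on $\xi$. Therefore
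$$L\cdot\xi\ge0,\qquad (L-\delta M)\cdot\xi\le(L+\delta(E-M))\cdot\xi<0 .$$

The pair $(V,B,\overline P+(1-\delta)\overline M)$ is lc, so $(V,B,\overline P+\overline M)$ is lc by the choice of $\delta$. If $L\cdot\xi>0$, then $M\cdot\xi>0$ and $(K_V+B+P+tM)\cdot\xi=0$ for some $t\in(1-\delta,1)$. Restricting to a general fibre contradicts the choice of $\delta$.

So $L\cdot\xi=0$ and $(E-M)\cdot\xi<0$. This contradicts the pseudo-effectivity of $L+\varepsilon(E-M)$. ∎

Let $g\colon Y\to Z$ be a contraction of normal projective varieties with $Y$ smooth. Call an effective divisor $R$ *degenerate* if:

- over a dense open set $Z^\circ\subset Z$, it is exceptional for a birational morphism from $g^{-1}(Z^\circ)$ onto a normal variety projective over $Z^\circ$;
- every prime divisor on $Z$ is the image of a prime divisor on $Y$ that is not a component of $R$.

The next lemma is a variant of standard negativity statements.

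**Lemma 2.** *Let $R$ be degenerate, $H$ an $\mathbb R$-Cartier divisor on $Z$, $G$ nef on $Y$, and $E\ge0$ a divisor with no component in common with $R$. If $L=g^*H-G-E+R$ is psef, then so is $L-R$.*

*Proof.* Let $N_\sigma$ be the negative part of the Nakayama–Zariski decomposition of $L$. The class $L-N_\sigma$ is a limit of movable classes [Nak, III.1.14]. Hence
$$\Theta:=R-E-N_\sigma=(L-N_\sigma)+G-g^*H$$
has nonnegative degree on every $g$-contracted curve outside a countable union of subvarieties of codimension at least two. Its positive part satisfies $\Theta_+\le R$.

The general negativity lemma [Bir12, Lemma 3.3] says that a divisor with this numerical property has zero positive part whenever that part is very exceptional. (Very exceptional means vertical and satisfying the second condition above.) Applied to the birational morphism over $Z^\circ$, it shows that $\Theta_+$ is vertical over $Z$. Applied to $g$, it then gives $\Theta_+=0$. Thus $R\le N_\sigma$, and $L-R$ is psef. ∎

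**Lemma 3.** *Let $(F,B_F,\mathbf P+\mathbf M)$ be a projective klt pair of dimension at most $d$ with coefficients in $\Psi$, with $\mathbf P,\mathbf M$ $p$-nef, and with numerically trivial adjoint divisor. Let $Y\to F$ be a log resolution on which $\mathbf P,\mathbf M$ descend to $P,M$, and let $\Gamma$ be the crepant sub-boundary.*

*(a) $(Y,\Gamma+\delta E)$ is sub-lc for every effective $E\sim_{\mathbb Q}M$.*

*(b) Suppose $M\sim_{\mathbb Q}u^*M_W$, where $u\colon Y\to W$ is a surjection onto a projective variety of dimension $n$ and $M_W$ is nef. Then $M_W^n\le v_0:=(d/\delta)^d$.*

*Proof.* (a) We may assume that $\Gamma$, $E$ and the exceptional divisors together have snc support. Let $\Sigma$ be the union of the exceptional divisors and of the prime divisors with coefficient $>1$ in $\Gamma+\delta E$. Obtain $B$ from $\Gamma$ by raising the coefficients along $\Sigma$ to $1$. Since the pair is klt, $R=B-\Gamma$ has support exactly $\Sigma$.

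Write $E=E_0+E_1$, where $E_1$ is the part supported on $\Sigma$. Then $(Y,B+\delta E_0)$ is lc and $L=K_Y+B+P+M\equiv R$. Moreover $L+\varepsilon(E_0-M)\equiv R-\varepsilon E_1$, which is effective for small $\varepsilon$. By Lemma 1,
$$R-\delta E_1=\sum_{Q\subset\Sigma}\bigl(1-\operatorname{coeff}_Q(\Gamma+\delta E)\bigr)Q$$
is psef. Write it as $R_+-R_-$, with $R_\pm\ge0$ having no common component. The divisor $R_+$ is exceptional over $F$. Lemma 2, with $Z$ a point, shows that $-R_-$ is psef. So $R_-=0$, which proves (a).

(b) We may assume $n\ge1$. If $M_W^n>(n/\delta)^n$, some effective $E_W\sim_{\mathbb Q}M_W$ has multiplicity greater than $n/\delta$ at a general point $x$. A component of $u^{-1}(x)$ has codimension $n$ and is not contained in $\operatorname{Supp}\Gamma$. Blowing it up shows that $(Y,\Gamma+\delta u^*E_W)$ is not sub-lc, contradicting (a). ∎

## 4. Positivity on the base

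A *polarized family* consists of surjective morphisms of projective varieties
$$Y\xrightarrow{\,u\,}W\xrightarrow{\,w\,}Z$$
and divisors $\Gamma,P,M$ on $Y$, $M_W$ on $W$ and $H$ on $Z$, subject to the following conditions.

- **(F0)** $Y$ is smooth of dimension at most $d$, $Z$ is normal, and $g=w\circ u$ is a contraction. The divisor $\Gamma$ has snc support and coefficients at most $1$. The divisors $P,M,M_W$ are nef and become Cartier after multiplication by $p$. Finally, $M_W$ is big and $M\sim_{\mathbb Q}u^*M_W$.
- **(F1)** $K_Y+\Gamma+P+M\sim_{\mathbb R}g^*H$, and $H$ is a big $\mathbb R$-Cartier divisor.
- **(F2)** Over a dense open subset of $Z$, $(Y,\Gamma,\overline P+\overline M)$ is a crepant resolution of a klt pair, projective over that subset, with coefficients in $\Psi\cap\mathbb Q$.
- **(F3)** Every prime divisor on $Z$ is the image of a prime divisor on $Y$ whose coefficient in $\Gamma$ lies in $\Psi$.

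We may always replace $Y$ by a higher log resolution and $\Gamma$ by its crepant pullback. A horizontal divisor on $Y$ is called *exceptional* if the resolution in (F2) contracts it. Note that $M$ need not be big on the fibres of $g$.

Throughout this section $e=\dim Z>0$. The generic fibre of $w$ is geometrically integral, since it is dominated by that of $g$. Let $n$ be its dimension, and let $v$ be the volume of $M_W$ on it. Then $n+1\le d$, and $0<v\le v_0$ by Lemma 3(b).

### The class $\Lambda_W$

Choose a resolution $Z'\to Z$ over which the main component $w'\colon W'\to Z'$ of $W\times_ZZ'$ is flat. Define
$$\Lambda_W=w'_*(M_W^{n+1})\in\operatorname{Pic}(Z')_{\mathbb Q},$$
the class of the Deligne pairing. The class $p^{n+1}\Lambda_W$ is integral.

The degree of $\Lambda_W$ on a smooth curve $C\to Z'$ is the intersection number $M_W^{n+1}$ on $W'\times_{Z'}C$. So $\Lambda_W$ is nef, and its numerical class commutes with surjective generically finite base change between smooth varieties.

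It is also big. Indeed, write $M_W\sim_{\mathbb Q}w'^*A_0+E$ on $W'$, with $A_0$ an ample $\mathbb Q$-divisor and $E\ge0$. Then $\Lambda_W\equiv vA_0+w'_*(M_W^n\cdot E)$, and the last term is psef.

This construction uses only $w$ and $M_W$.

**Lemma 4.** *Consider a polarized family with discriminant $\mathbf B$ and moduli part $\mathbf N$. Let $\mu\colon Z'\to Z$ be a log resolution of $(Z,\mathbf B_Z)$ on which $\mathbf N$ descends. Then there is a polarized family over $Z'$, birational to the given one and with the same moduli part, such that*
$$H'=K_{Z'}+B'+\mathbf N_{Z'}=\mu^*H+\Theta .$$
*Here $B'$ is an snc boundary and $\Theta\ge0$ is $\mu$-exceptional.*

*Proof.* All coefficients of $\mathbf B$ are at most $1$, and $\mathbf B_Z\ge0$ by (F3). Let $B'$ be the strict transform of $\mathbf B_Z$ plus the reduced exceptional divisor, and put $\Theta=B'-\mathbf B_{Z'}$.

Replace $W$ by the main component of $W\times_ZZ'$. Replace $Y$ by a high resolution mapping to it, and let $g'\colon Y\to Z'$ be the induced map. Put $\Gamma'=\Gamma+g'^*\Theta$. The moduli part is unchanged, and (F1) and (F2) hold.

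As $\mathbf N$ descends to $Z'$, the new discriminant on any higher model is the crepant pullback of $B'$. Its coefficients are therefore at most $1$, so all thresholds $t_Q$ are nonnegative. Every vertical prime divisor on $Y$ dominates a prime divisor over $Z'$. Hence $\Gamma'$ has coefficients at most $1$.

For a $\mu$-exceptional prime divisor $Q$ we now have $t_Q=0$. So a divisor computing $t_Q$, which we may assume to lie on $Y$, has coefficient $1$ in $\Gamma'$. Over the generic points of the other prime divisors of $Z'$ nothing has changed. This gives (F3). ∎

**Lemma 5.** *On every sufficiently high resolution $Z'$ of $Z$, the class*
$$\mathbf N_{Z'}-\frac{\delta}{(n+1)v}\,\Lambda_W$$
*is psef.*

*Proof.* Both classes pull back to higher models. By the duality between psef divisors and strongly movable curves [BDPP], it is enough to show that the degree is nonnegative on a general complete intersection curve $C$ of very ample divisors, on each high resolution $Z'$.

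Take $Y$ high enough that it maps to $W'$ and computes the discriminant on $Z'$. Restrict to $Y_C\to W_C\to C$. By Bertini and adjunction, the restricted sub-pair has discriminant $\mathbf B_{Z'}|_C$ and moduli part of degree $\mathbf N_{Z'}\cdot C$. The scheme $W_C$ is integral of dimension $n+1$, and $M_W^{n+1}\cdot W_C=\Lambda_W\cdot C$.

Fix $z\in C$ and a rational number $a$ with $0<a<(\Lambda_W\cdot C)/((n+1)v)$. By Siu's inequality on $W_C$, there is an effective divisor $E\sim_{\mathbb Q}M-a\,g^*z$ on $Y_C$. Consider the sub-pair
$$\bigl(Y_C,\ \Gamma|_{Y_C}+\delta E,\ \overline P+(1-\delta)\overline M\bigr).$$
Up to $\mathbb Q$-linear equivalence, its adjoint divisor is the old one minus $\delta a\,g^*z$. By Lemma 3(a), it is sub-lc over the generic point of $C$. There it is crepant to its pushforward under the resolution in (F2), which has effective boundary. So the canonical bundle formula applies.

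The discriminant is at least the old one, since the sub-boundary has increased and the nef parts descend to $Y_C$. The new moduli part thus has degree at most $\mathbf N_{Z'}\cdot C-\delta a$. It is nef, so $\mathbf N_{Z'}\cdot C\ge\delta a$. Now let $a$ increase to its bound. ∎

**Lemma 6.** *Consider a polarized family with $Z$ smooth. If $G$ is a nef $\mathbb Q$-divisor on $Z$ and $M_W-w^*G$ is big, then $H-\delta G$ is psef.*

*Proof.* Choose an effective $E\sim_{\mathbb Q}M-g^*G$. We may assume that $\Gamma$, $E$ and the horizontal exceptional divisors together have snc support.

Obtain $B$ from $\Gamma$ by raising to $1$ the coefficients of all horizontal exceptional divisors, and all coefficients that are not in $\Psi$. By (F2) and (F3), $R=B-\Gamma$ is degenerate, and its support contains every horizontal exceptional divisor.

Let $E_0$ be the horizontal non-exceptional part of $E$. Lemma 3(a), applied to a general fibre, shows that $(Y,B+\delta E_0)$ is lc. Put $L=K_Y+B+P+M\sim_{\mathbb R}g^*H+R$. Then
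$$L+\varepsilon(E_0-M)\sim_{\mathbb R}g^*(H-\varepsilon G)+R-\varepsilon(E-E_0).$$
The horizontal part of $E-E_0$ is supported on $R$, and its vertical part is bounded by the pullback of a divisor on $Z$. As $H$ is big, the displayed class is psef for small $\varepsilon>0$.

By Lemma 1 it is psef for $\varepsilon=\delta$. Hence $g^*(H-\delta G)+R$ is psef, and Lemma 2 finishes the proof. ∎

**Proposition 7.** *There is a uniform $\gamma$ such that $K_Z+\gamma H$ is psef for every polarized family with $Z$ smooth.*

*Proof.* We construct constants $1=\gamma_0\le\gamma_1\le\dots\le\gamma_d$ such that $\gamma_e$ works when $\dim Z\le e$.

The conclusion is preserved by pushforward. By Lemma 4, we may therefore assume $H=K_Z+B+N$, where $B$ is an snc boundary and $\mathbf N$ descends to the nef divisor $N$. Put $\lambda=\gamma_{e-1}/(1+\gamma_{e-1})\in[\frac12,1)$. Then
$$K_Z+\lambda(B+N)=(1-\lambda)(K_Z+\gamma_{e-1}H).$$
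If this divisor is psef, we are done. Otherwise, run an MMP for the $(1-\lambda)$-lc pair $(Z,\lambda B,\lambda\mathbf N)$. It ends with a Mori fibre space $Z^*\to T$.

Choose a high resolution $Z'$ dominating $Z$ and $Z^*$, and take the family over $Z'$ given by Lemma 4. We keep the letters $Y,W,g,w$ for it. The divisors $H'$ and $H$ have the same pushforward $H^*$ on $Z^*$.

*Step 1: $T$ is a point.* Suppose not, and let $V$ be a general fibre of $Z'\to T$. Then $0<\dim V<e$.

The restriction of the family to $V$ is a polarized family, with big divisor $H'|_V$. Only (F3) needs comment. Over some dense open $Z^\circ\subset Z'$, the map $g$ is smooth and the support of the sub-boundary contains no fibre. A prime divisor of $V$ that meets $Z^\circ$ is thus dominated by a divisor of coefficient $0$. Any other prime divisor of $V$ is a component of $Q\cap V$, for one of the finitely many prime divisors $Q\subset Z'\setminus Z^\circ$. For these we restrict the divisor that (F3) provides for $Q$.

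By induction, $K_V+\gamma_{e-1}H'|_V$ is psef. Its pushforward to the fibre of $Z^*\to T$ is the restriction of $K_{Z^*}+\gamma_{e-1}H^*$, which is anti-ample. This is a contradiction.

*Step 2: a bounded polarization.* Now $Z^*$ is a $(1-\lambda)$-lc Fano variety of Picard number one. Such varieties form a bounded family [Bir21b, Theorem 1.1]. So $A^*=-kK_{Z^*}$ is very ample of uniformly bounded degree for some uniform $k\ge2$.

Since $-K_{Z^*}-\lambda\mathbf N_{Z^*}$ is ample and $\lambda\ge\frac12$, the divisor $A^*-\mathbf N_{Z^*}$ is ample. Let $A$ be the pullback of $A^*$ to $Z'$. By the negativity lemma, $A-\mathbf N_{Z'}$ is psef.

*Step 3: comparing $M_W$ with $A$.* For $0\le i\le e$, put $s_i=M_W^{n+i}\cdot(w^*A)^{e-i}>0$. Then $s_0=vA^e$ is uniformly bounded. By Lemma 5 and Step 2,
$$s_1=\Lambda_W\cdot A^{e-1}\le\frac{(n+1)v}{\delta}\,\mathbf N_{Z'}\cdot A^{e-1}\le\frac d\delta\,s_0 .$$
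Log-concavity gives $s_{e-1}\le(d/\delta)^{e-1}s_0$. On the other hand, $s_e=M_W^{n+e}\ge p^{-d}$. By Siu's inequality, $M_W-a\,w^*A$ is big for a uniform rational $a>0$.

Lemma 6 shows that $H'-\delta aA$ is psef. Since $K_{Z'}+(e+1)A$ is psef, so is $K_{Z'}+\frac{e+1}{\delta a}H'$. Push forward to $Z$, and take $\gamma_e=\max\{\gamma_{e-1},(e+1)/(\delta a)\}$. ∎

**Proposition 8.** *There is a uniform $c_1>0$ such that, for every polarized family, $\mu^*H-c_1\Lambda_W$ is psef on every sufficiently high resolution $\mu\colon Z'\to Z$.*

*Proof.* Since pushforward preserves the conclusion, we may take $Z'$ as in Lemma 4. By Proposition 7,
$$(\gamma+1)H'-\mathbf N_{Z'}=(K_{Z'}+\gamma H')+B'$$
is psef. Put $c_1=\delta/(dv_0(\gamma+1))$. By Lemma 5, $\mu^*H+\Theta-c_1\Lambda_W$ is psef. As $\Lambda_W$ is nef and $\Theta$ is $\mu$-exceptional, Lemma 2 removes $\Theta$. ∎

## 5. The index of a polarized Calabi–Yau pair

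Let $(X,B,\mathbf P+\mathbf M)$ be a projective lc pair of dimension at most $d$, with coefficients in $\Phi$ and with $\mathbf P,\mathbf M$ $p$-nef. Call it *admissible* if there is a projective birational morphism $X^\flat\to X$, with $X^\flat$ normal, such that:

- it is an isomorphism over the generic point of every stratum;
- $p\mathbf M$ descends to a Cartier divisor on $X^\flat$ that is big on the strict transform $V^\flat$ of every stratum $V$.

Write $\deg V=(\mathbf M_{X^\flat}|_{V^\flat})^{\dim V}$. Then $\deg V\ge p^{-d}$.

Let $h$ be a dlt model of $X$, and let $T$ be a stratum of that model. The rational map from the model to $X^\flat$ is defined at the generic point of $T$. Therefore:

$(*)$ $\mathbf M|_T$ is the pullback of a nef and big divisor under the dominant map $T\dashrightarrow h(T)^\flat$.

**Lemma 9.** *An admissible pair with rational boundary and $\mathbb Q$-linearly trivial adjoint divisor has a unique minimal stratum $W$. Moreover, $\deg W\le v_0$.*

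*Proof.* Take a $\mathbb Q$-factorial dlt model $h$. Every minimal stratum of $X$ is the image of a minimal stratum of this model. For uniqueness, it therefore suffices to show $h(S_1)=h(S_2)$ when $S_1,S_2$ are directly $\mathbb P^1$-linked inside a stratum $T$.

Let $T'\to T_0$ be the $\mathbb P^1$-fibration, with general fibre $\ell$. The adjoint divisor has degree $0$ on $\ell$, and the two sections already contribute $2$. So $\mathbf M|_T$ has degree $0$ on $\ell$.

A nef and big divisor has positive degree on a covering family of curves. By $(*)$, the map $T'\dashrightarrow h(T)$ contracts $\ell$, so it factors through $T_0$. Both sections dominate $T_0$. Hence $h(S_1)=h(T)=h(S_2)$.

A minimal stratum $S$ of the dlt model carries a klt pair with coefficients in $\Psi$ and numerically trivial adjoint divisor. By $(*)$, Lemma 3(b) applies to a resolution of $S\dashrightarrow W^\flat$. It gives $\deg W\le v_0$. ∎

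**Proposition 10.** *There is a uniform positive integer $m_1$ with the following property. In the situation of Lemma 9, let $L$ be the adjoint divisor. If $kL$ is Cartier at the generic point of $W$, then $m_1kL\sim0$.*

*Proof.* By the global ACC, $qL$ is integral for a uniform multiple $q$ of $p$. Let $j$ be the order of $qkL$ in the class group. Let $\nu\colon\widetilde X\to X$ be the associated cyclic cover of degree $j$. The variety $\widetilde X$ is normal and irreducible, and $\nu$ is étale wherever $qkL$ is Cartier. In particular, $\nu$ is étale in codimension one and over the generic point of $W$.

Pull back $B,\mathbf P,\mathbf M$. The resulting pair is crepant to the given one and has the same coefficients. By the ramification formula for log discrepancies [KM, proof of Proposition 5.20], it is lc, and its strata are the components of the preimages of the strata of $X$. It is admissible, using the normalization of $X^\flat$ in the function field of $\widetilde X$.

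Every component of $\nu^{-1}(W)$ is a minimal stratum. By Lemma 9 there is only one, say $\widetilde W$. Since $\nu$ is étale over the generic point of $W$, the map $\widetilde W\to W$ has degree $j$. Thus
$$jp^{-d}\le j\deg W=\deg\widetilde W\le v_0 .$$
Take $m_1=q\cdot\lfloor p^dv_0\rfloor!$. ∎

## 6. Proof of Theorem A

### Step 1: the minimal model

Since $D$ is psef, there is a finite sequence of steps $\phi\colon X\dashrightarrow X'$ of a $D$-MMP such that $D'=\phi_*D$ is semiample. This is [Has, Theorem 1.1] when $\mathbf P=0$. When $M$ is ample it is [TX, Theorem F], applied to a general effective divisor $\mathbb Q$-linearly equivalent to $M$.

Let $f\colon X'\to Z$ be the associated contraction, so $D'\sim_{\mathbb R}f^*H$ with $H$ ample. For all $m>0$ we have $H^0(X,\lfloor mD\rfloor)=H^0(X',\lfloor mD'\rfloor)$.

Put $\mathbf M=\overline M$ and $\Delta'=\phi_*\Delta$. The pair $(X',\Delta',\mathbf P+\mathbf M)$ is lc. Log discrepancies increase strictly over the locus modified by an MMP step. So $\phi^{-1}$ is an isomorphism at the generic point of each stratum of $X'$, and sends it to a stratum of $X$. Hence the pair is admissible, using the normalized graph of $\phi$.

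### Step 2: the generic fibre

Suppose $mD'+\operatorname{div}\psi\ge0$. On the generic fibre of $f$ this divisor is effective and numerically trivial, so it is zero. As $\kappa(X,D)\ge0$, it follows that $\Delta'$ has rational horizontal coefficients.

Let $b$ be the least positive multiple of $p$ such that $bD'\sim0$ on the generic fibre. The same observation gives
$$p\mid m\ \text{ and }\ |\lfloor mD\rfloor|\ne\emptyset\quad\Longrightarrow\quad b\mid m.\tag{6.1}$$

The field $\overline{\mathbb C(Z)}$ is abstractly isomorphic to $\mathbb C$, so §5 applies to the geometric generic fibre of $f$. Its strata are the components of the fibres of the horizontal strata of $X'$, and it is admissible. By Lemma 9, $X'$ has a unique minimal horizontal stratum $W'$, and $W'\to Z$ has geometrically integral generic fibre.

Let $W$ be the corresponding stratum of $X$. The divisors $bD$ and $bM$ are Cartier at the generic point of $W$, so $r$ is finite and divides $b$. Proposition 10, with $k=pr$, shows that $m_1prD'$ is linearly trivial on the geometric generic fibre, hence on the generic fibre. Therefore
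$$r\mid b\mid m_1pr.\tag{6.2}$$
If $Z$ is a point, the theorem follows. From now on, assume $e=\dim Z>0$.

### Step 3: proof of (3)

On a dlt model of $X'$, choose a minimal horizontal stratum $S$ mapping onto $W'$. Let $S\to\widetilde Z\to Z$ be the Stein factorization. Let $\widetilde W$ be the unique component of $W'^\flat\times_Z\widetilde Z$ that dominates $\widetilde Z$. Take a high log resolution $Y$ of $S$ that maps onto $\widetilde W$.

Then $Y\to\widetilde W\to\widetilde Z$ is a polarized family, whose big divisor is the pullback of $H$. Indeed, (F0) and (F1) follow from adjunction and $(*)$. Condition (F2) holds because the pair on $S$ has no horizontal lc centre and has rational horizontal coefficients. Condition (F3) holds because every prime divisor on $\widetilde Z$ is the image of a prime divisor on $S$.

Choose a resolution $\mu\colon Z_1\to Z$ on which the class $\Lambda=\Lambda_{W'^\flat}$ of $W'^\flat\to Z$ is defined. On a high resolution of $\widetilde Z$, the class $\Lambda_{\widetilde W}$ is numerically the pullback of $\Lambda$. By Proposition 8, the pullback of $\mu^*H-c_1\Lambda$ is psef. So $\mu^*H-c_1\Lambda$ is psef.

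Now $A=p^d\Lambda$ is a nef and big Cartier class. Part (3) holds with $c=c_1/(2p^d)$.

### Step 4: sections

Choose $\psi$ such that $bD'+\operatorname{div}\psi$ is vertical. Write $bD'+\operatorname{div}\psi-bf^*H=\sum a_i\operatorname{div}\psi_i$, with the $a_i$ linearly independent over $\mathbb Q$. Each $\operatorname{div}\psi_i$ is then vertical, so $\psi_i\in\mathbb C(Z)$. After changing $H$ in its $\mathbb R$-linear equivalence class, we may thus assume
$$bD'+\operatorname{div}\psi=bf^*H .$$
Let $m$ be a positive multiple of $b$. Multiplication by $\psi^{m/b}$ identifies $H^0(Z,\lfloor mH\rfloor)$ with $H^0(X,\lfloor mD\rfloor)$.

The canonical bundle formula for $f$ gives $H=K_Z+B_Z+N_Z$ with $B_Z\ge0$. By the ACC for thresholds, the nonzero coefficients of $B_Z$ are at least a uniform $\delta_0>0$.

Let $Q$ be a prime divisor outside $\operatorname{Supp}B_Z$, so $t_Q=1$. A prime divisor of $X'$ dominating $Q$ then has multiplicity $1$ in $f^*Q$ and coefficient $0$ in $\Delta'$. Since $p\mid m$, the coefficient of $Q$ in $mH$ is an integer. Hence
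$$\{mH\}\le\delta_0^{-1}B_Z .$$

For Weil $\mathbb R$-divisors on $Z$, write $G_1\succeq G_2$ if $G_1-G_2$ is $\mathbb R$-linearly equivalent to an effective divisor. Put $A_Z=\mu_*A$. Pushing forward from resolutions gives
$$H\succeq cA_Z,\qquad K_Z+(e+1)A_Z\succeq0,\qquad H+N_Z\succeq0 .$$
It follows that $2H\succeq K_Z$ and $\beta H\succeq B_Z$, where $\beta=2+(d+1)/c$. Put $k=2d^2+1$. For $m$ at least a uniform number $m_2$, we obtain
$$\lfloor mH\rfloor-K_Z\succeq(m-\beta/\delta_0-2)H\succeq kA_Z .$$
By adding exceptional divisors, we find an integral divisor $L$ on $Z_1$ with $\mu_*L=\lfloor mH\rfloor-K_Z$ and $L\sim_{\mathbb R}kA+G$, where $G\ge0$.

A nef and big Cartier divisor on an $e$-fold has Seshadri constant at least $1/e$ at very general points [EKL, Theorem 1]. Let $\sigma$ be the blow-up of two very general points outside $\operatorname{Supp}G$, with exceptional divisors $E_1,E_2$. Since $k>2e^2$, the divisor $k\sigma^*A-e(E_1+E_2)$ is nef and big. Nadel vanishing gives
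$$H^1\bigl(\mathcal O(\sigma^*(K_{Z_1}+L)-E_1-E_2)\otimes\mathcal J(\sigma^*G)\bigr)=0 .$$
So $|K_{Z_1}+L|$ separates very general points and defines a birational map. The same then holds for $|\lfloor mH\rfloor|$.

Thus $|\lfloor mD\rfloor|$ defines the Iitaka fibration whenever $b\mid m$ and $m\ge m_2$. Let $m_0\ge m_2$ be a multiple of $m_1p$. Parts (1) and (2) follow from (6.1) and (6.2). ∎

## 7. Proof of Corollary B

In this section all pairs are ordinary. By Theorem A(1), it suffices to bound $r$. If $W=X$, then $r=1$. Otherwise we apply the next proposition. Its idea is due to Fujino [Fuj01] (see also [Xu]), and we include a proof for DCC coefficients.

**Proposition 11.** *Assume $\mathrm{Ind}(k-1)$. Let $(X,\Delta)$ be an lc pair with coefficients in $\Phi$, and let $W$ be an lc centre of codimension at most $k$. If $K_X+\Delta$ has finite Cartier index at the generic point of $W$, then this index is bounded in terms of $k$ and $\Phi$.*

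*Proof.* Shrink $X$, and choose a morphism to $\mathbb A^{\dim W}$ that is generically finite on $W$. Passing to its geometric generic fibre does not change the index, by faithful flatness. So we may assume that $W=\{x\}$, that $X$ is affine of dimension at most $k$, and that every component of $\Delta$ contains $x$. The case of curves is trivial, so let $\dim X\ge2$.

The coefficients of $\Delta$ are rational. They lie in a finite set, because all components contain a common lc centre [HMX, Theorem 1.4].

Construct a $\mathbb Q$-factorial dlt model $(Y,\Delta_Y)\to X$ by the usual MMP, starting from a log resolution on which the preimage of $x$ is a divisor. Let $E$ be the sum of the components of $\lfloor\Delta_Y\rfloor$ that map to $x$. The MMP is an isomorphism at the generic point of each lc centre of $Y$. So every lc centre mapping to $x$ lies in $E$, and in particular $E\ne0$.

Adjunction gives a projective slc pair $(E,\Delta_E)$ with $K_E+\Delta_E\sim_{\mathbb Q}0$ [Fuj00, Remark 1.2(3)]. By the global ACC on the components of $E$, its coefficients lie in a finite rational set. By $\mathrm{Ind}(k-1)$, there is a bounded $n$ such that $n\Delta$ is integral and $n(K_E+\Delta_E)$ has a nowhere vanishing section $\tau$.

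Take a log resolution $U\to Y$ that is an isomorphism over the generic points of all lc centres. Let $\Gamma$ be the crepant sub-boundary, $T$ the strict transform of $E$, and $h\colon U\to X$ the induced map. Put
$$L=n(K_U+\Gamma),\qquad G=\lceil L-\Gamma^{<1}\rceil .$$
Then $G\ge\lfloor L\rfloor$ and $h_*G=n(K_X+\Delta)$. Also $G=L$ at the generic points of $T$. Moreover,
$$G-T\sim_{\mathbb Q,X}K_U+(\Gamma^{=1}-T)+(G-L+\Gamma^{<1}).$$
The last two terms form an snc boundary whose reduced part is $\Gamma^{=1}-T$. None of its strata maps to $x$.

By torsion-freeness [Fuj11, Theorem 6.3(i)], the support of any nonzero local section of $R^1h_*\mathcal O_U(G-T)$ contains the image of such a stratum. So this sheaf has no nonzero section supported at $x$. Consequently
$$H^0(U,G)\longrightarrow H^0(T,G|_T)$$
is surjective.

The map $T\to E$ is crepant and is an isomorphism at the generic points of the double locus. Hence $\tau$ pulls back to a nowhere vanishing section of $L|_T$. In particular $L$ is integral near $T$, and we obtain a section of $G|_T$ that is nonzero at the generic points of $T$.

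Lift this section to $U$ and push it forward to $X$. This gives an effective $\mathbb Q$-Cartier divisor $\Theta\sim n(K_X+\Delta)$ whose pullback contains no component of $T$. Since $h(T)=\{x\}$, we have $x\notin\operatorname{Supp}\Theta$. So $n(K_X+\Delta)$ is Cartier at $x$. ∎

If $r_*$ is the resulting bound for $r$, then Corollary B holds with $m_*=m_0\cdot r_*!$. ∎
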